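\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\LL{\mathcal{L}}
\def\N{\mathcal{N}}
\newcommand{\op}[1]{\left\|#1\right\|_{\mathrm{op}}}

\begin{document}

\title{Sharp thresholds for geometric structures in pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the results of Pham, Senger, Tait, and Thu on rectangles, cycles, and trees. For rectangles in a Cartesian product of pseudo-random graphs, we replace an exponential spectral condition by the optimal polynomial one. For cycles, we pass the spectral exponent in $\F_q^2$ and $\F_q^3$, and find the exact exponent for long even cycles in $\F_q^3$ when $q\equiv1\pmod 4$. For trees, we show that every vertex set in a family of $(n,D,\lambda)$-graphs contains every edge-colored tree of bounded degree that leaves $O(\lambda n/D)$ vertices unused, regardless of the number of colors. A refinement proves the weaker of two conjectures of Chakraborti and Lund on distance trees.
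\end{abstract}

\tableofcontents

\section{Introduction}
Let $q$ be an odd prime power, and write $\|x\|=x_1^2+\cdots+x_d^2$ for $x\in\F_q^d$. Much of the work on point configurations over finite fields starts from the theorem of Iosevich and Rudnev \cite{IR} that more than $2q^{(d+1)/2}$ points determine every nonzero distance. Behind this theorem is a spectral estimate.

Call a graph with adjacency matrix $A$ \emph{$(p,\lambda)$-pseudo-random} if $\op{A-pJ}\le\lambda$, where $J$ is the all-ones matrix. An $(n,D,\lambda)$-graph is a $D$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $\lambda$. Such a graph is $(D/n,\lambda)$-pseudo-random.

\begin{theorem}[\cite{MMST,IR,BST}]\label{thm:spec}
Let $Q$ be a non-degenerate quadratic form on $\F_q^d$, $d\ge2$, and let $\alpha\ne0$. The graph joining $x$ and $y$ when $Q(x-y)=\alpha$ is regular and $(1/q,\,2q^{(d-1)/2})$-pseudo-random.
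\end{theorem}

In particular, a set $E$ has at least $|E|^2/q-2q^{(d-1)/2}|E|$ ordered pairs at distance $\alpha$. Pham, Senger, Tait, and Thu \cite{PSTT} showed that pseudo-randomness alone also forces three richer structures: rectangles, cycles, and disjoint colored trees. In this paper we improve their results on all three, and in each case give a range in which the new bound is best possible.

Logarithms are in base $2$, and $X\ll Y$ means $X\le CY$ for a constant $C$.

\subsection{Cartesian product structures}
\begin{question}
How dense must a subset of a product of pseudo-random graphs be to contain the four corners of a product of two edges?
\end{question}

Lyall and Magyar \cite{LM} proved that positive density suffices for distance graphs; see also \cite{KLPS}. For general graphs, \cite[Theorem 1.3]{PSTT} states that a set of density $\delta$ contains more than a $\delta'^4$ proportion of all rectangles, for any $\delta'<\delta$, once the ratios $\lambda_i/D_i$ are small enough. The proof uses a regularity lemma, and needs these ratios to be at most $2^{-C(\delta^4-\delta'^4)^{-8}}$.

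We treat any number of factors. Let $G_i$ be a graph on $V_i$, and let $(a_i,b_i)$, $1\le i\le k$, be independent uniformly random ordered edges of the $G_i$. For $S\subset V_1\times\cdots\times V_k$, let $\B(S)$ be the probability that $\{a_1,b_1\}\times\cdots\times\{a_k,b_k\}\subset S$. Put
\[\varphi_\epsilon(x)=\max\{0,\ x^2-\epsilon x(1-x)\}.\]

\begin{theorem}\label{thm:box}
Let $G_i$ be $(n_i,D_i,\lambda_i)$-graphs, put $\epsilon_i=\lambda_i/D_i$, and let $S$ have density $\delta$. Then
\begin{equation}\label{eq:box}
\B(S)\ge\varphi_{\epsilon_k}\circ\cdots\circ\varphi_{\epsilon_1}(\delta).
\end{equation}
In particular, if $\epsilon_i\le\gamma\delta^{2^{i-1}}$ for all $i$, then $\B(S)\ge(1-(2^k-1)\gamma)\delta^{2^k}$. Equality holds in \eqref{eq:box} when $k=2$, $G_1=K_v$, $G_2=K_b$, and $S$ is the incidence relation of a $2$-design with $v$ points and $b$ blocks.
\end{theorem}

Thus the conclusion of \cite[Theorem 1.3]{PSTT} holds as soon as $\max_i\epsilon_i<(\delta^4-\delta'^4)/(3\delta^2)$. If all $\epsilon_i$ equal $\epsilon$, then density $2^k\epsilon^{1/2^{k-1}}$ forces a box. This exponent is optimal for $k=2$, by projective planes. It is also optimal for $k=3$, by the box-free subsets of $[n]^3$ with about $n^{11/4}$ points due to Menezes \cite{Men}. The proof is a spectral version of the convexity argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST} and Erd\H{o}s \cite{Erd}.

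Over finite fields we obtain the following.

\begin{theorem}\label{thm:rect}
There are absolute constants $C,c>0$ such that the following hold for all $\alpha,\beta\in\F_q^*$.
\begin{enumerate}
\item[(i)] Let $d\ge2$. Every $S\subset\F_q^d\times\F_q^d$ with $|S|\ge Cq^{2d-\frac{d-1}{4}}$ contains a set $\{x,x'\}\times\{y,y'\}$ with $\|x-x'\|=\alpha$ and $\|y-y'\|=\beta$. For odd $d$, this is false with $c$ in place of $C$.
\item[(ii)] Let $d\ge3$. Every $E\subset\F_q^d$ with $|E|\ge4q^{\frac{3d+2}{4}}$ contains points $x,\,x+u,\,x+u+v,\,x+v$ with $\|u\|=\alpha$, $\|v\|=\beta$, and $u\cdot v=0$. If $d$ is odd and $q^{(d-1)/2}$ is a square, some set of size at least $\frac15q^{\frac{3d+1}{4}}$ contains no such points.
\end{enumerate}
\end{theorem}

Part (i) settles the product problem in odd dimensions. Part (ii) allows any orientation, as in \cite[Question 1.2]{PSTT}; here a gap of $1/4$ in the exponent remains.

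\subsection{Distribution of cycles}
Let $C_m(E)$ be the number of closed walks of length $m$ in the unit distance graph on $E\subset\F_q^d$. We fix $m$ and let $q\to\infty$.

\begin{question}
For which sizes of $E$ must we have
\begin{equation}\label{eq:cycle}
C_m(E)=(1+o(1))\frac{|E|^m}{q^m}\,?
\end{equation}
\end{question}

Improving on Iosevich, Jardine, and McDonald \cite{IJM}, Theorem 1.5 of \cite{PSTT} gives \eqref{eq:cycle} when $|E|/q^{\frac{d+1}{2}+\frac1{m-2}}\to\infty$. For the mere existence of even cycles, McDonald \cite{McD} showed that $Cq^{(d+1)/2}$ points suffice, except for $4$-cycles in the plane.

For general $(n,D,\lambda)$-graphs, the error term $\lambda^{m-2}|U|^2D/n$ in \cite[Theorem 1.5]{PSTT} cannot be lowered. Indeed, join two points of $\F_q^2$ when they determine one of $K=o(q)$ given directions, and let $U$ be the whole plane. Then $\lambda=q-K$ is an eigenvalue of multiplicity $K(q-1)$, and it contributes $(1+o(1))\lambda^{m-2}nD$ closed walks. A better exponent therefore has to come from geometry.

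\begin{theorem}\label{thm:cycle}
The estimate \eqref{eq:cycle} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $d=2$, $m\ge5$, and $|E|/q^{\frac32+\frac1{2m-6}}\to\infty$.
\item[(ii)] $d=3$, $m\ge7$, and $|E|/q^{2+\max\left\{\frac1{m-1},\frac2{3m-10}\right\}}\to\infty$.
\end{enumerate}
For $m\ge8$ the exponent in (ii) is $2+\frac1{m-1}$. It is best possible if $m$ is even and $q\equiv1\pmod4$.
\end{theorem}

Both exponents are smaller than those of \cite{PSTT}. We have no improvement for $d\ge4$.

\subsection{Distribution of trees}
A \emph{$(p,\lambda)$-family} is a collection of $(p,\lambda)$-pseudo-random graphs $G_c$ on a common set $V$ of $n$ vertices, indexed by colors $c$. We assume $0<p\le1/2$ and write
\[s=\lambda/p,\]
so that $s=\lambda n/D$ for $(n,D,\lambda)$-graphs. A set $U\subset V$ \emph{contains} an edge-colored forest if some injection into $U$ sends each edge of color $c$ to an edge of $G_c$. When the $G_c$ are the graphs of the nonzero distances in $\F_q^d$, we speak of distance trees.

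\begin{question}
How many vertices of $U$ must be left unused if $U$ is to contain every colored forest of bounded degree?
\end{question}

Building on Soukup \cite{Sou}, Theorem 1.8 of \cite{PSTT} shows that disjoint copies of an $m$-vertex tree cover all but $ms$ vertices of $U$, provided $|U|\ge m(m-1)s$. Chakraborti and Lund \cite{CL} proved a colored form of the embedding theorems of Friedman and Pippenger \cite{FP} and Haxell \cite{Hax}. It gives every tree on at most $|U|-10\sqrt{t\Delta}\,s$ vertices that has $t$ colors and degree at most $\Delta$ in each color. The factor $\sqrt t$ also appears in the later work of Lund and Xu \cite{LX}. For arbitrary distance trees it raises the threshold from $q^{(d+1)/2}$ to $q^{(d+2)/2}$.

We remove the dependence on the number of colors.

\begin{theorem}\label{thm:tree}
Let $\Delta\ge2$ and $0<\eta\le1/2$. There are constants $C_1=C_1(\Delta)$ and $C_2=C_2(\Delta,\eta)$ such that, in any $(p,\lambda)$-family, every nonempty $U\subset V$ contains every colored forest with maximum degree at most $\Delta$ and at most
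\[|U|-\min\left\{C_1s,\ \ C_2\left(\frac{s^2}{|U|}+\frac{\log^2n}{p}+n^\eta\right)\right\}\]
vertices.
\end{theorem}

In particular, disjoint copies of an $m$-vertex tree of bounded degree cover all but $m+O(s)$ vertices of any set $U$. Nothing is assumed about the density of the graphs or the number of colors. The order $s$ is necessary, because independent sets of that order can exist.

Chakraborti and Lund \cite[Conjecture 5]{CL} conjectured that a set $E\subset\F_q^d$ with $|E|\ge C_\Delta^{o(d\log q)}q^{(d+1)/2}$ contains every distance tree with maximum degree at most $\Delta$ and at most $|E|-100q^{(d+1)/2}$ vertices. We prove this with a constant in place of $C_\Delta^{o(d\log q)}$.

\begin{corollary}\label{cor:tree}
Let $d\ge2$, let $E\subset\F_q^d$ be nonempty, and let $T$ be a distance tree of maximum degree at most $\Delta$. Then $E$ contains $T$ in each of the following cases.
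\begin{enumerate}
\item[(i)] $|E|\ge C(\Delta)q^{\frac{d+1}2}$ and $|V(T)|\le|E|-q^{\frac{d+1}2}$.
\item[(ii)] $|V(T)|\le|E|-C(\Delta,d)\left(q^{d+1}/|E|+q\log^2q\right)$.
\end{enumerate}
\end{corollary}

Constructions in \cite{CL} show that the term $q^{d+1}/|E|$ is needed in odd dimensions. So (ii) has the optimal order there when $|E|\le q^d/\log^2q$. We do not prove the stronger \cite[Conjecture 4]{CL}, which asks for the error $100q^{d+1}/|E|$ and bounds only the degree in each separate distance. Already for stars, that conjecture asks for a single point of $E$ from which all nonzero distances occur.

The method of \cite{CL} keeps the vertices extendable in all colors at once, and this is the source of the factor $\sqrt t$. We instead look about $\log n$ generations ahead in the tree, and ask a vertex to be extendable only in the colors it will meet. A potential function, in the spirit of Erd\H{o}s and Selfridge \cite{ES}, prevents collisions. For the second bound we add a sequence of shrinking random sets, an idea from iterative absorption \cite{BGK}.

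\section{Proofs of Theorem \ref{thm:box} and Theorem \ref{thm:rect}}
\subsection{Proof of Theorem \ref{thm:box}}
Let $X\subset V_i$ have density $\xi$. Writing $1_X=\xi+(1_X-\xi)$ gives
\[\langle1_X,A1_X\rangle\ge D_in_i\xi^2-\lambda_in_i\xi(1-\xi).\]
So a random edge of $G_i$ lies inside $X$ with probability at least $\varphi_{\epsilon_i}(\xi)$. Each $\varphi_\epsilon$ is convex and nondecreasing on $[0,1]$.

Choose independent uniform vertices $x_j\in V_j$, and let $\delta_i$ be the probability that
\[\{a_1,b_1\}\times\cdots\times\{a_i,b_i\}\times\{x_{i+1}\}\times\cdots\times\{x_k\}\subset S.\]
Then $\delta_0=\delta$ and $\delta_k=\B(S)$. Condition on the choices in all factors except the $i$-th. The event defining $\delta_{i-1}$ becomes $x_i\in X$ for some $X\subset V_i$, and the event defining $\delta_i$ becomes $a_i,b_i\in X$. The density $\xi$ of $X$ has mean $\delta_{i-1}$. By Jensen's inequality,
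\[\delta_i\ge\E\,\varphi_{\epsilon_i}(\xi)\ge\varphi_{\epsilon_i}(\delta_{i-1}),\]
which proves \eqref{eq:box}.

If $\epsilon\le\gamma x$ and $0\le c\le1$, then $\varphi_\epsilon((1-c)x)\ge(1-2c-\gamma)x^2$. The second assertion follows by induction.

Finally, $K_v$ is a $(v,v-1,1)$-graph, and $\varphi_{1/(v-1)}(j/v)=\frac{j(j-1)}{v(v-1)}$ for integers $0\le j\le v$. Suppose the blocks of a design have size $j$ and each pair of points lies in $\mu$ blocks. Then $\delta=j/v$ and $\varphi_{\epsilon_1}(\delta)=\mu/b$. Hence the right side of \eqref{eq:box} is $\frac{\mu(\mu-1)}{b(b-1)}$, which equals $\B(S)$. \qed

\subsection{Proof of Theorem \ref{thm:rect}}
In (i), the hypothesis forces $q^{(d-1)/4}\ge C$, so Theorem \ref{thm:spec} gives $\epsilon_1,\epsilon_2\le4q^{-(d-1)/2}\le4\delta^2/C^2$. Theorem \ref{thm:box} now gives $\B(S)>0$.

In (ii), we fix one side first, as in \cite[Section 3]{KLPS}. For $\|u\|=\alpha$ and $t\in\F_q$, let
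\[E_{u,t}=\{x\in E\colon x+u\in E,\ x\cdot u=t\}.\]
There are at most $2q^d$ such sets. By Theorem \ref{thm:spec}, their sizes add up to at least $|E|^2/(2q)$. So one of them has at least $|E|^2/(4q^{d+1})>2q^{d/2}$ points. It lies in a translate of $u^\perp$, on which the form is non-degenerate. Theorem \ref{thm:spec} in dimension $d-1$ gives $x,x+v\in E_{u,t}$ with $\|v\|=\beta$, and $u\cdot v=0$ as required.

For the constructions, let $d=2k+1$. After a linear change of coordinates,
\[\|(t,w,w')\|=at^2+w\cdot w'\qquad(t\in\F_q,\ w,w'\in\F_q^k)\]
with $a\ne0$. Choose greedily a set $I\subset\F_q$ with $|I|\ge q/5$ such that $a(t-t')^2\notin\{\alpha,\beta\}$ for all $t,t'\in I$. Put $\Omega=I\times\F_q^k\times\F_q^k$ and $\pi(t,w,w')=w'$. Two points of $\Omega$ at distance $\alpha$ or $\beta$ have different images under $\pi$.

For (i), let $P\subset\F_q^k\times\F_q^k$ be the edge set of a bipartite graph with no $4$-cycle and $|P|\gg q^{3k/2}$; see \cite{KST}. The set $\{(x,y)\in\Omega^2\colon(\pi(x),\pi(y))\in P\}$ has size $\gg q^{2d-k/2}$. A rectangle in it would project to a $4$-cycle in $P$.

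For (ii), write $q^k=r^2$. The additive group $\F_q^k$ is isomorphic to $\F_r^2$, so it contains a Sidon set $P$ of size $r$, namely the image of $\{(z,z^2)\}$. The set $\Omega\cap\pi^{-1}(P)$ has at least $\frac15q^{1+3k/2}$ points. For a rectangle in it we would have
\[\pi(x)+\pi(x+u+v)=\pi(x+u)+\pi(x+v).\]
This forces $\pi(u)=0$ or $\pi(v)=0$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:cycle}}
\subsection{Reduction to four-cycles}
Let $\lambda=2q^{(d-1)/2}$, and let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of the unit distance graph on $E$. In both cases of the theorem, $\lambda=o(|E|/q)$. By Theorem \ref{thm:spec} and Weyl's inequality, $|\mu_1-|E|/q|\le\lambda$ and $|\mu_i|\le\lambda$ for $i\ge2$. Since $C_m(E)=\sum_i\mu_i^m$, we get
\begin{equation}\label{eq:trace}
\left|C_m(E)-(1+o(1))\frac{|E|^m}{q^m}\right|\le\lambda^{m-4}C_4(E).
\end{equation}
Let $S_x$ be the unit sphere centered at $x$. Put $\deg(x)=|E\cap S_x|$ and $n_{xy}=|E\cap S_x\cap S_y|$. Then
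\begin{equation}\label{eq:deg}
C_4(E)=\sum_{x,y\in E}n_{xy}^2,\qquad\sum_{x,y\in E}n_{xy}=\sum_{x\in E}\deg(x)^2\le\mu_1^2|E|\ll\frac{|E|^3}{q^2}.
\end{equation}

In the plane, a unit circle contains no line, so $n_{xy}\le2$ for $x\ne y$. Hence $C_4(E)\ll|E|^3/q^2$. The right side of \eqref{eq:trace} is then $O(q^{(m-8)/2}|E|^3)$, which proves (i).

\subsection{Four-cycles in three dimensions}
\begin{lemma}\label{lem:c4}
If $E\subset\F_q^3$ and $|E|\ge q^2$, then $C_4(E)\ll q^3|E|+|E|^{10/3}/q^2$.
\end{lemma}
\begin{proof}
The terms $x=y$ contribute $O(|E|^3/q^2)$ by \eqref{eq:deg}. For $v=y-x\ne0$, the set $S_x\cap S_y$ is the section of $S_x$ by the plane $\Pi=\{z\colon2(z-x)\cdot v=\|v\|\}$. Call $(x,y)$ \emph{degenerate} if this section contains a line. It is then a union of at most two lines.

Suppose $(x,y)$ is not degenerate. Then no three points of the section are collinear. If $\|v\|=0$, the section is invariant under translation by multiples of $v$, so it is empty. Otherwise $y$ is the reflection of $x$ in $\Pi$. Thus, for fixed $x$, any three distinct points of the section determine $y$, and
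\[\sum_yn_{xy}(n_{xy}-1)(n_{xy}-2)\le\deg(x)^3,\]
where the sum is over non-degenerate pairs. H\"older's inequality gives $\sum_yn_{xy}^2\ll|E|+|E|^{1/3}\deg(x)^2$. By \eqref{eq:deg}, these pairs contribute $O(|E|^2+|E|^{10/3}/q^2)$.

A line $\ell=z+\F_qv$ lies in $S_x$ exactly when $\|v\|=0$, $(x-z)\cdot v=0$, and $\|x-z\|=1$. The set $\ell^*$ of such $x$ is empty or has the form $(\ell+e)\cup(\ell-e)$, where $e$ depends only on $v$. So the degenerate pairs contribute at most
\[2\sum_\ell|E\cap\ell|^2|E\cap\ell^*|^2\ll\sum_\ell|E\cap\ell|^4,\]
where $\ell$ runs over the $(q+1)q^2$ isotropic lines. Put $\widehat E(\xi)=\sum_{x\in E}\chi(x\cdot\xi)$, for a nontrivial additive character $\chi$. Each $\xi\ne0$ is orthogonal to at most two isotropic directions $v$. Plancherel's identity therefore gives
\[\sum_\ell\left(|E\cap\ell|-\frac{|E|}{q^2}\right)^2=\frac1{q^2}\sum_v\sum_{\xi\in v^\perp\setminus\{0\}}|\widehat E(\xi)|^2\le2q|E|.\]
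Since $|E\cap\ell|\le q$, it follows that $\sum_\ell|E\cap\ell|^4\ll|E|^4/q^5+q^3|E|$. Using $|E|\le q^3$ completes the proof.
\end{proof}

By Lemma \ref{lem:c4}, the right side of \eqref{eq:trace} is $O(q^{m-1}|E|+q^{m-6}|E|^{10/3})$. This is $o(|E|^m/q^m)$ under the hypothesis of (ii).

For sharpness, let $i^2=-1$, $v=(1,i,0)$, and $e=(0,0,1)$. If $\ell$ is a line parallel to $v$, every point of $\ell$ is at distance $1$ from every point of $\ell+e$. Let $E$ be the union of $t=\lfloor q^{m/(m-1)}/4\rfloor$ disjoint such pairs of lines. Then $|E|=2tq\sim\frac12q^{2+\frac1{m-1}}$, and for even $m$,
\[C_m(E)\ge2tq^m\ge2^{m-1}\frac{|E|^m}{q^m}.\]
This completes the proof of Theorem \ref{thm:cycle}. \qed

\section{Proofs of Theorem \ref{thm:tree} and Corollary \ref{cor:tree}}
A forest extends to a tree on the same vertices with maximum degree at most $\Delta$, so we consider only trees $T$, with $m\le n$ vertices. Let $A_c$ be the adjacency matrix of $G_c$, and put $B_c=A_c-pJ$. We write $B[X,Y]$ for a submatrix, and $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$ for the usual norm and inner product on $\mathbb R^V$.

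Every entry of $B_c$ has absolute value at least $p$, so $s\ge\sqrt n$. By increasing $C_1$ and $C_2$, we may assume that $n$ is large in terms of $\Delta$ and $\eta$, and that $s<n$. Then each $G_c$ has an edge, so $\lambda\ge1/2$. Put
\[\Gamma=64\Delta,\qquad h=\left\lfloor\frac{\eta\log n}{20\log(\Gamma\Delta)}\right\rfloor,\qquad\epsilon=\frac{(\Gamma\Delta)^{-40/\eta}}{8\Delta}.\]
These choices give
\begin{equation}\label{eq:par}
(\Gamma\Delta)^h\le n^{\eta/20},\qquad(8\Delta\epsilon)^h\le1/n.
\end{equation}

\subsection{Technical lemmas}
Root $T$, and label its vertices $1,\dots,m$ in depth-first preorder, always visiting a child with a largest subtree last. We use the following notation.
\begin{itemize}
\item $T_w$ consists of $w$ and its descendants, and $d(u,v)$ is the distance in $T$.
\item $G_w$, $A_w$, $B_w$ refer to the color of the edge from $w$ to its parent.
\item $a(w)$ is the ancestor of $w$ at distance $h$, or the root if there is none.
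\item $\LL(w)$ is the set of later siblings of $w$ and of its ancestors.
\end{itemize}
Let $L=\lceil n^{\eta/8}\rceil$. The \emph{type} of $w$ is the least $j\ge0$ with $w-a(w)<L^{j+1}$. It is at most $k=\lfloor8/\eta\rfloor$. Put $\kappa=\Delta^{h+1}\log n$, so that $\kappa\le\Delta n^{\eta/20}\log n$.

\begin{lemma}\label{lem:order}
The order has the following properties.
\begin{enumerate}
\item[(i)] $|\LL(w)|\le(\Delta-1)\log n$ for every $w$.
\item[(ii)] For every integer $t$, at most $\kappa$ vertices $w$ satisfy $a(w)<t\le w$.
\item[(iii)] For $j\ge1$, any $M$ consecutive vertices include at most $(M/L^j+2)\kappa$ of type at least $j$.
\item[(iv)] At most $n^{\eta/4}$ vertices of the interval $[a(w),w)$ have the same type as $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subtree of a vertex with a later sibling is at most half as large as the subtree of its parent. A path from the root has at most $\log n$ such vertices, which gives (i).

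For (ii), let $z$ be the first vertex with $z\ge t$ on the path from $a(w)$ to $w$. Its parent precedes $t$, so $z\in\{t\}\cup\LL(t)$. For each $z$ there are at most $\Delta^h$ choices of $w$.

If $w$ has type at least $j$, then $(w-L^j,w]$ is contained in $(a(w),w]$ and contains a multiple $t$ of $L^j$. At most $M/L^j+2$ values of $t$ arise from $M$ consecutive vertices, so (ii) gives (iii).

Finally, the number in (iv) is less than $L$ for type $0$, and at most $(L+2)\kappa$ for other types by (iii).
\end{proof}

The next lemma is needed only for the second bound of Theorem \ref{thm:tree}. We use the following consequence of the matrix Chernoff inequality \cite[Theorem 2.2]{Tro}. Take a finite family of positive semidefinite matrices, of dimension at most $n$ and norm at most $b$. If $\Sigma$ is the sum of a uniform sample drawn without replacement, then with probability at least $1-n^{-9}$,
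\begin{equation}\label{eq:chernoff}
\op\Sigma\le6\op{\E\Sigma}+10b\log n.
\end{equation}

\begin{lemma}\label{lem:sample}
Let $|U|=N$, and let $W_c$ be the set of vertices of $U$ with more than $2pN$ neighbors in $G_c[U]$. Let $(X,X')$ be a uniformly random pair of disjoint subsets of $U$ of sizes $a,a'\ge p^{-1}\log n$. With probability at least $1-n^{-2}$, we have $|X\cap W_c|\ll as^2/N^2+\log n$, the same bound for $X'$ with $a'$ in place of $a$, and
\[\op{B_c[X\setminus W_c,X'\setminus W_c]}^2\ll\frac{aa'\lambda^2}{N^2}+p(a+a')\log n.\]
The implied constants are absolute.
\end{lemma}
\begin{proof}
We have $|W_c|(pN)^2\le|B_c1_U|_2^2\le\lambda^2N$, so $|W_c|\le s^2/N$. The first two bounds follow from \eqref{eq:chernoff} in dimension one.

Assume $a\le a'$, so that $a\le N/2$. Let $B$ be $B_c[U,U]$ with the rows and columns in $W_c$ replaced by zeros. Its rows $b_x$ satisfy $|b_x|_2^2\le3pN$. Applying \eqref{eq:chernoff} to the matrices $b_xb_x^{T}$ gives
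\[\op{B[X,U]}^2\ll a\lambda^2/N+pN\log n.\]
By \eqref{eq:chernoff} in dimension one, we may also assume that every vertex of $U\setminus W_c$ has $O(pa)$ neighbors in $X$. Then the columns of $B[X,U]$ have squared norm $O(pa)$. Given $X$, the set $X'$ is uniform in $U\setminus X$, which has at least $N/2$ elements. A further application of \eqref{eq:chernoff}, to these columns, gives
\[\op{B[X,X']}^2\ll\frac{a'}{N}\op{B[X,U]}^2+pa\log n.\]
We have used \eqref{eq:chernoff} at most $n+4$ times.
\end{proof}

\subsection{The embedding lemma}
\begin{proposition}\label{prop:embed}
Suppose each $w\in T$ is given a set $Y_w\subset V$ and a number $\ell_w\ge\max\{n^\eta,\epsilon^{-2}/p\}$. Put $\N(w)=\{v<w\colon Y_v\cap Y_w\ne\emptyset\}$. Assume that for all $w$,
\begin{enumerate}
\item[(a)] $|Y_w|\ge|\N(w)|+\ell_w$;
\item[(b)] at most $n^{\eta/4}$ vertices of $\N(w)$ lie in $[a(w),w)$;
\item[(c)] $\op{B_w[Y_u,Y_w]}\le\epsilon p\sqrt{\ell_u\ell_w}$ if $w$ has parent $u$.
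\end{enumerate}
Then there is an embedding $\phi$ of $T$ with $\phi(w)\in Y_w$ for all $w$.
\end{proposition}
\begin{proof}
We embed the vertices in order. Let $Z_w=\phi([1,w))$ be the set used before $w$. Just before $a(w)$ is embedded, we define the \emph{host}
\[H_w=Y_w\setminus Z_{a(w)},\]
and we will choose $\phi(w)\in H_w$. By (a), $|H_w|\ge\ell_w$. When a vertex is about to be embedded, the hosts of all its descendants within distance $h$ are known.

For a function $f$ on a host, let $\E f$ be its mean and $\|f\|=(\E f^2)^{1/2}$. If $w$ has parent $u$, define
\[P_wf(x)=\frac1{p|H_w|}\sum_{y\in H_w}A_w(x,y)f(y)\qquad(x\in H_u).\]
Let $P_w^*$ be defined in the same way with $H_u$ and $H_w$ exchanged. By (c),
\begin{equation}\label{eq:mix}
\|P_wf-\E f\|\le\epsilon\|f\|,\qquad\|P_w^*f-\E f\|\le\epsilon\|f\|.
\end{equation}

\emph{Step 1: good vertices.} Define $g_u^j\colon H_u\to[0,1]$ by $g_u^0=1$ and
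\[g_u^{j+1}=\max\Big\{0,\ 1-8\sum_{w\text{ child of }u}\big(|P_wg_w^j-\E g_w^j|+|P_w1-1|\big)\Big\}.\]
The function $g_u^j$ depends only on the hosts at most $j$ generations below $u$. By \eqref{eq:mix}, we have $\E g_u^j\ge1-16\Delta\epsilon\ge3/4$, and for $j\ge1$,
\[\|g_u^{j+1}-g_u^j\|\le8\Delta\epsilon\max_{w\text{ child of }u}\|g_w^j-g_w^{j-1}\|.\]
Hence $\|g_w^h-g_w^{h-1}\|\le(8\Delta\epsilon)^{h-1}$ for every $w$.

Call $x\in H_u$ \emph{good for $u$} if $g_u^h(x)>0$. Let $x$ be good for $u$, and let $w$ be a child of $u$. Then $|P_w1(x)-1|<1/8$ and $|P_wg_w^{h-1}(x)-\E g_w^{h-1}|<1/8$. For $f=g_w^h-g_w^{h-1}$, \eqref{eq:par} and \eqref{eq:mix} give
\[|P_wf(x)-\E f|\le\sqrt n\,\epsilon(8\Delta\epsilon)^{h-1}\le1/8.\]
Therefore $P_wg_w^h(x)\ge\E g_w^h-1/4\ge1/2$. We conclude that $x$ has at least $\frac78p|H_w|$ neighbors in $H_w$ in the graph $G_w$, and that at least a $4/9$ proportion of them are good for $w$.

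\emph{Step 2: random walks.} For $x\in H_u$ and a child $w$ of $u$, let $Q_w(x,\cdot)$ be the uniform distribution on the $G_w$-neighbors of $x$ in $H_w$ if there are at least $p|H_w|/2$ of them, and zero otherwise. If $u,w_1,\dots,w_j=v$ is a descending path, put
\[\pi_{u,v}^x=\delta_xQ_{w_1}\cdots Q_{w_j},\qquad\pi_{u,u}^x=\delta_x,\]
where $\delta_x$ is the point mass at $x$. This is a measure on $H_v$ of mass at most $1$. We claim that for $j\ge1$,
\begin{equation}\label{eq:walk}
|\pi_{u,v}^x|_2\le4n^{-\eta/2}+(2\epsilon)^j.
\end{equation}
Indeed, the densities $\rho_i=|H_{w_i}|\,\pi^x_{u,w_i}$ have mean at most $1$. Pointwise, $\rho_1\le2/p$ and $\rho_{i+1}\le2P_{w_{i+1}}^*\rho_i$. So $\|\rho_1\|\le\sqrt{2/p}$, and $\|\rho_{i+1}\|\le2+2\epsilon\|\rho_i\|$ by \eqref{eq:mix}. Thus $\|\rho_j\|\le4+(2\epsilon)^{j-1}\sqrt{2/p}$. Dividing by $\sqrt{|H_v|}$ and using the lower bounds on $\ell_v$ gives \eqref{eq:walk}.

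\emph{Step 3: the potential.} Once the parent $u$ of $w$ has been embedded, define
\[\mu_w=\sum_{v\in T_w,\ d(u,v)\le h}\Gamma^{d(u,v)}\pi_{u,v}^{\phi(u)}.\]
This measure records which vertices the top of $T_w$ is likely to need. By \eqref{eq:par} and \eqref{eq:walk},
\begin{equation}\label{eq:mu}
|\mu_w|_2\le\sum_{j=1}^h(\Gamma\Delta)^j\big(4n^{-\eta/2}+(2\epsilon)^j\big)\le\frac1{4\Delta}.
\end{equation}
For $z\in\LL(w)$, let $i$ be the distance from $w$ to the parent of $z$, and put $\sigma(w,z)=(2\Delta)^{-i}+n^{-\eta/3}$. Define
\[\psi_w=\sum_{z\in\LL(w)}\frac{\mu_z}{\sigma(w,z)},\qquad\nu_w^y=\sum_{v\in T_w,\ d(w,v)\le h}\Gamma^{d(w,v)}\pi_{w,v}^y\quad(y\in H_w).\]
Both are known when $w$ is about to be embedded. By Lemma \ref{lem:order}(i), $|\psi_w|_2\le n^{\eta/3}\log n$. Note that $\nu_w:=\nu_w^{\phi(w)}$ is the sum of $\delta_{\phi(w)}$ and the measures $\mu_z$ of the children $z$ of $w$.

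We shall choose each $\phi(w)$ so that
\begin{equation}\label{eq:inv}
\phi(w)\text{ is good for }w,\qquad\nu_w(Z_w)\le\frac8\Gamma,\qquad\langle\nu_w,\psi_w\rangle\le\frac{16}\Gamma.
\end{equation}
The second condition implies $\phi(w)\notin Z_w$, so $\phi$ will be injective. For the root, $Z_w=\emptyset$ and $\psi_w=0$, and any good vertex will do. Now let $w$ have parent $u$, and assume \eqref{eq:inv} for all earlier vertices.

\emph{Step 4: two estimates for $\mu_w$.} We show that
\begin{equation}\label{eq:pre}
\langle\mu_w,\psi_w\rangle\le1\qquad\text{and}\qquad\mu_w(Z_w)\le1.
\end{equation}
The set $\LL(w)$ consists of $\LL(u)$ and the later siblings $z$ of $w$. Hence $\psi_w\le2\Delta(\psi_u+\sum_z\mu_z)$. Since $\mu_w\le\nu_u$, \eqref{eq:mu} and \eqref{eq:inv} give
\[\langle\mu_w,\psi_w\rangle\le2\Delta\left(\frac{16}\Gamma+\frac{\Delta}{16\Delta^2}\right)<1.\]

For the second estimate, we have $\mu_w(Z_u)\le8/\Gamma$ and $\mu_w(\phi(u))\le1/(4\Delta)$. Consider a vertex $v$ with $u<v<w$. It is a descendant of $u$, and $w\in\LL(v)$. So
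\[\mu_w(\phi(v))\le\sigma(v,w)\langle\nu_v,\psi_v\rangle\le\frac{16}\Gamma\left((2\Delta)^{-d(u,v)}+n^{-\eta/3}\right).\]
Moreover, $\mu_w(\phi(v))\ne0$ only if $\phi(v)\in Y_z$ for some $z\in T_w$ with $d(u,z)\le h$. In that case $a(z)\le u<v<z$ and $v\in\N(z)$. By (b), there are at most $\Delta^hn^{\eta/4}\le n^{\eta/3}$ such $v$. As at most $\Delta^i$ descendants lie at distance $i$ from $u$, we obtain
\[\mu_w(Z_w)\le\frac8\Gamma+\frac1{4\Delta}+\frac{16}\Gamma\Big(\sum_{i\ge1}2^{-i}+1\Big)<1.\]

\emph{Step 5: the choice of $\phi(w)$.} By Step 1, $Q_w(\phi(u),\cdot)$ is a probability distribution. Draw $y$ from it. Then
\[\E_y\,\nu_w^y=\frac{\mu_w}\Gamma+\omega,\qquad\text{where}\quad\omega=\Gamma^h\sum_{v\in T_w,\ d(w,v)=h}\pi_{u,v}^{\phi(u)}.\]
Each $v$ in the last sum has $a(v)=w$, so $H_v\cap Z_w=\emptyset$. Hence $\omega(Z_w)=0$. Also $|\omega|_2\le5n^{-9\eta/20}$ by \eqref{eq:par} and \eqref{eq:walk}, so
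\[\langle\omega,\psi_w\rangle\le5n^{-7\eta/60}\log n\le1/\Gamma.\]
Together with \eqref{eq:pre}, this gives $\E_y\,\nu_w^y(Z_w)\le1/\Gamma$ and $\E_y\langle\nu_w^y,\psi_w\rangle\le2/\Gamma$. By Markov's inequality, each of the two inequalities in \eqref{eq:inv} fails for $y$ with probability at most $1/8$. By Step 1, $y$ is good for $w$ with probability at least $4/9$. So some $G_w$-neighbor $y\in H_w$ of $\phi(u)$ satisfies \eqref{eq:inv}, and we set $\phi(w)=y$.
\end{proof}

\subsection{Proof of the first bound in Theorem \ref{thm:tree}}
Take $\eta=1/2$, so that $k=16$. Put $\ell=\lceil2s/\epsilon^2\rceil$, and suppose that $m\le|U|-17\ell$. Since $s\ge\sqrt n$ and $\lambda\ge1/2$, we have $\ell\ge\max\{n^\eta,\epsilon^{-2}/p\}$.

Let $m_j$ be the number of vertices of type $j$, and choose any disjoint sets $U_0,\dots,U_{16}\subset U$ with $|U_j|=m_j+\ell$. For $w$ of type $j$, put $Y_w=U_j$ and $\ell_w=\ell$. In Proposition \ref{prop:embed}, condition (a) is immediate, (b) is Lemma \ref{lem:order}(iv), and (c) holds because $\lambda=ps\le\epsilon p\ell$. Hence $U$ contains $T$. \qed

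\subsection{Proof of the second bound in Theorem \ref{thm:tree}}
We embed $T$ in stages of halving length. Each stage has its own random part of $U$, and most of the spare vertices of that part are used up during the next stage.

Put $N=|U|$, $R=p^{-1}\log n+n^\eta$, and $\theta=1/(40(k+1))$. Let $K$ be large in terms of $\Delta$ and $\eta$. We show that $U$ contains $T$ if
\begin{equation}\label{eq:room}
m\le N-K^2\left(s^2/N+R\log n\right).
\end{equation}
This statement with $\eta/2$ in place of $\eta$ gives the theorem. Note that \eqref{eq:room} implies $N\ge Ks$.

\emph{Stages.} Let $M=\lceil KR\rceil$, let $r$ be least with $(2^r-1)M\ge m$, and put $M_i=2^{r-i}M$. Split $[1,m]$ into consecutive intervals $I_1,\dots,I_r$ with $|I_1|\le M_1$ and $|I_i|=M_i$ for $i\ge2$. We have $r\le1+\log n$ and $\sum_iM_i\le2m+M\le2N$. Define
\[\tau_i=2(k+1)\lceil\theta M_i\rceil\le M_i/8,\qquad b_i=\left\lceil K\left(M_is^2/N^2+R\right)\right\rceil.\]

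Let $i<r$. By Lemma \ref{lem:order}(ii) and (iii), all but $(M_{i+1}/L+4)\kappa\le M_{i+1}/2$ vertices of $I_{i+1}$ have type $0$ and have all their neighbors in $I_{i+1}$. At least $M_{i+1}/4=M_i/8$ of these have depths of the same parity. Choose $\max\{\tau_i-b_i,0\}$ of the latter, and call them \emph{sweepers}. Call all other vertices \emph{ordinary}. Every neighbor of a sweeper is ordinary and lies in the same stage.

\emph{Random sets.} Divide the ordinary vertices of $I_i$ into $2(k+1)$ classes, possibly empty, according to type and parity of depth. To each class assign a subset of $U$ whose size exceeds that of the class by $\lceil\theta M_i\rceil$. Choose all these subsets disjoint and uniformly at random. There is room for them, because their total size is at most
\[m+\sum_{i<r}b_i+\tau_r\le m+2Ks^2/N+r(KR+1)\le N.\]
Let $X^{(i)}$ be the union of the subsets assigned to the classes of $I_i$, so that $|X^{(i)}|\le2M_i$.

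For an ordinary $w\in I_i$, let $X_w$ be the subset assigned to its class, and put $\ell_w=\theta M_i/2$. For a sweeper $w\in I_{i+1}$, put $X_w=X^{(i)}$ and $\ell_w=b_i/2$. In both cases $\ell_w\ge\max\{n^\eta,\epsilon^{-2}/p\}$.

For each edge $uw$ of $T$, the pair $(X_u,X_w)$ is a uniformly random pair of disjoint sets of given sizes, both at least $p^{-1}\log n$. So we can fix a choice for which the conclusion of Lemma \ref{lem:sample} holds for every edge of $T$, with $c$ the color of that edge. Let $Y_w$ be $X_w$ with the sets $W_c$ removed, for the colors $c$ of the edges at $w$. If $X_w\subset X^{(i)}$, this removes $O(\Delta(M_is^2/N^2+\log n))$ vertices. That is at most $\ell_w$, since $N\ge Ks$, $M_i\ge KR$, and $K$ is large.

\emph{Conditions (a) and (b).} Let $w\in I_i$ be ordinary. The sweepers that use $X^{(i)}$ come after $w$, so $\N(w)$ lies in the class of $w$. Hence $|X_w|\ge|\N(w)|+2\ell_w$, which gives (a), and Lemma \ref{lem:order}(iv) gives (b).

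Let $w\in I_{i+1}$ be a sweeper. Then $\N(w)$ consists of ordinary vertices of $I_i$ and sweepers of $I_{i+1}$. There are $\tau_i-b_i$ such sweepers, so $|X_w|\ge|\N(w)|+b_i$, which gives (a). Condition (b) holds because $w$ has type $0$.

\emph{Condition (c).} Let $uw$ be an edge of $T$. If its ends are ordinary and lie in $I_i$ and $I_{i'}$, Lemma \ref{lem:sample} gives
\[\frac{\op{B_w[Y_u,Y_w]}^2}{p^2\ell_u\ell_w}\ll\frac{M_iM_{i'}s^2/N^2+(M_i+M_{i'})R}{\theta^2M_iM_{i'}}\ll\frac1{\theta^2K}.\]
If one end is a sweeper in $I_{i+1}$, the other is an ordinary vertex of $I_{i+1}$, and the same ratio is
\[\ll\frac{M_i^2s^2/N^2+M_iR}{\theta M_ib_i}\ll\frac1{\theta K}.\]
Both bounds are at most $\epsilon^2$ for large $K$. Proposition \ref{prop:embed} now embeds $T$ in $U$. \qed

\subsection{Proof of Corollary \ref{cor:tree}}
By Theorem \ref{thm:spec}, the distance graphs form a $(p,\lambda)$-family with $n=q^d$, $p=1/q$, and $s=2q^{(d+1)/2}$. Part (ii) is the second bound of Theorem \ref{thm:tree} with $\eta=1/d$.

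For (i), take $\eta=1/8$, and put $z=q^{(d-1)/2}$ and $C=C(\Delta)$. Since $Cq^{(d+1)/2}\le|E|\le q^d$, we have $z\ge C$. Also $n\le z^4$. Therefore
\[C_2\left(\frac{s^2}{|E|}+\frac{\log^2n}{p}+n^{1/8}\right)\le C_2\left(\frac4C+\frac{16\log^2z}{z}+\frac1{\sqrt z}\right)q^{\frac{d+1}2},\]
which is at most $q^{(d+1)/2}$ when $C$ is large in terms of $\Delta$. \qed

\end{document}
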